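\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}

\title{On the distribution of the order of $g({\rm mod~}p)$\\
over residue classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnotetext{{\it Mathematics Subject Classification (2020)}. 11N37, 11N69, 11R45}}

\begin{abstract}
\noindent Under the Generalized Riemann Hypothesis (GRH), Moree obtained an asymptotic
formula for the number of primes $p\le x$ such that $p$ and the order of a given rational
number $g$ modulo $p$ lie in prescribed residue classes. We give a short proof in which
the index of $g$ is replaced by its greatest common divisor with a factorial. Neither a
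count of the primes of given index nor an evaluation of Kummer degrees is needed. The
error term improves from $O(x/\log^{3/2}x)$ to $O(x\log\log x/\log^2x)$ and becomes
uniform in the moduli.
\end{abstract}

\section{Introduction}
Fix a rational number $g=g_1/g_2$, in lowest terms and different from $0$ and $\pm1$.
The letter $p$ will always stand for a prime not dividing $g_1g_2$. We write $\ord_g(p)$
for the {\it order} of $g$ in $\mathbb F_p^*$ and $r_g(p)=(p-1)/\ord_g(p)$ for its
{\it index}. Given integers $a_1,a_2$ and $d_1,d_2\ge1$ with $(a_1,d_1)=1$, put
$$N_g(a_1,d_1;a_2,d_2)(x)=\#\{p\le x:\ p\equiv a_1\ ({\rm mod~}d_1),\
\ord_g(p)\equiv a_2\ ({\rm mod~}d_2)\}.$$
As usual $(a,b)$ is a greatest common divisor, $[a,b]$ a least common multiple, and
$\zeta_s=e^{2\pi i/s}$. For $r\mid s$ let $K_{s,r}=\Q(\zeta_s,g^{1/r})$, and for
$n,t\ge1$ let
$$L_{n,t}=K_{nt,nt}(\zeta_{d_1},\zeta_{d_2t}).$$
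Call $t$ {\it admissible} if $(1+ta_2,d_2)=1$ and $1+ta_2\equiv a_1$ modulo
$(d_1,d_2t)$. By the Chinese remainder theorem, these are exactly the $t$ for which
$\Q(\zeta_{[d_1,d_2t]})$ has an automorphism $\tau_t$ with
$$\tau_t(\zeta_{d_1})=\zeta_{d_1}^{a_1},\qquad
\tau_t(\zeta_{d_2t})=\zeta_{d_2t}^{1+ta_2}.$$
Put $c(n,t)=1$ if $t$ is admissible and $\tau_t$ is the identity on
$\Q(\zeta_{[d_1,d_2t]})\cap K_{nt,nt}$, and $c(n,t)=0$ in all other cases. (For
admissible $t$ this is the number $c_g(a_1,d_1,1+ta_2,d_2t,nt)$ of \cite{MoreeII}.)
The label (GRH) means that the Riemann Hypothesis is assumed for Dedekind zeta functions.

\begin{Thm}\label{main1} {\rm (GRH)}. The series
\begin{equation}\label{density}
\delta_g(a_1,d_1;a_2,d_2)=\sum_{t=1}^\infty\sum_{n=1}^\infty
\frac{\mu(n)c(n,t)}{[L_{n,t}:\Q]}
\end{equation}
converges absolutely, and for $x\ge\max(3,d_1,d_2)$ we have
$$N_g(a_1,d_1;a_2,d_2)(x)=\delta_g(a_1,d_1;a_2,d_2)\frac{x}{\log x}
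+O_g\left(\frac{x\log\log x}{\log^2x}\right).$$
\end{Thm}
Without the condition on $p$ modulo $d_1$ the result takes the following form.

\begin{Thm}\label{main2} {\rm (GRH)}. For $x\ge\max(3,d)$, the number of $p\le x$ with
$\ord_g(p)\equiv a\ ({\rm mod~}d)$ is
$$\frac{x}{\log x}\sum_{\substack{t\ge1\\(1+ta,d)=1}}\ \sum_{\substack{n\ge1\\(n,d)\mid a}}
\frac{\mu(n)c(n,t)}{[K_{[d,n]t,nt}:\Q]}+O_g\left(\frac{x\log\log x}{\log^2x}\right),$$
where $c(n,t)$ is formed with $(a_1,d_1;a_2,d_2)=(0,1;a,d)$.
\end{Thm}

With the error term $O(x/\log^{3/2}x)$, and a constant that also depends on the moduli,
these are Theorems 1 and 2 of Moree \cite{MoreeII}. The moduli 3 and 4 had been treated
in \cite{MoreeI}, the latter also by Chinen and Murata (see the references there).
Ziegler \cite{Ziegler} extended the result to number fields, and Perucca and Sgobba
\cite{PS} and Sgobba \cite{Sgobba} to higher rank.

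The proofs of the general theorem that we know of all have three stages. First, Hooley's
argument \cite{Hooley} is adapted to count the primes of index exactly $t$ in a
progression depending on $t$, with errors uniform in $t$. Next, such counts are added up
to show that few primes have index above some bound $T$. Finally, they are summed over
$t\le T$. In rank one this gives errors $xT/\log^2x$ and $x/(T\log x)$, whence the
exponent $3/2$. Along the way one uses the formula for $[K_{v,v}:\Q]$, or a theorem that
this degree is $\gg v\varphi(v)$.

Here the primes are never sorted by their index. We replace $r_g(p)$ by $(r_g(p),m!)$
for a suitable $m$. One M\"obius inversion then expresses the modified count as a finite
sum of Chebotarev counts, whose main terms form a partial sum of (\ref{density}). The
replacement affects only the primes with $r_g(p)\nmid m!$, and these are bounded by a
single estimate in which neither $t$ nor the residue classes occur. The only information
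on degrees that we need is read off from the ramification of one prime.

Several ingredients are old. The three ranges in the proof of Lemma \ref{exceptional}
are Hooley's \cite{Hooley}, with prime powers in place of primes. Lemma \ref{count} is
the standard translation into Frobenius conditions, as in \cite[Section 2.1]{MoreeI}.
Approximation by conditions at a finite level underlies the density theorems of Lenstra
\cite{Lenstra} and of J\"arviniemi and Perucca \cite{JP}. M\"obius inversion of a
function of the index is used by Pappalardi \cite{Pappalardi} and by Felix and Murty
\cite{FM}; see also \cite{GMP} for functions of the prime factors of the index. What is
proposed here is the combination, which removes the three stages above. We have not found
the error term of Theorem \ref{main1} in the literature on this problem.

Proofs of GRH have recently been announced (see \cite{Liu} and its references). We make
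no use of them and keep GRH as a hypothesis.

\section{Preliminaries}
\subsection{Notation and quoted results}
The letter $q$ runs over the prime powers greater than 1, and $\omega(v)$ is the number
of distinct prime factors of $v$. Implied constants depend at most on $g$. We put
$\Li(x)=\int_2^x du/\log u$, so that $\Li(x)=x/\log x+O(x/\log^2x)$. Three classical
results will be used.

\medskip\noindent{\it Chebotarev's theorem} (GRH). Let $L/\Q$ be Galois of degree $k$ and
unramified outside the prime divisors of an integer $P\ge1$. Let $\sigma$ be a central
element of its Galois group. For $x\ge2$, the number of unramified primes up to $x$ with
Frobenius $\sigma$ is
\begin{equation}\label{cheb}
\frac{\Li(x)}{k}+O\big(\sqrt x\log(kPx)\big),
\end{equation}
with an absolute constant. This is the theorem of Lagarias and Odlyzko as given by Serre
\cite[Th\'eor\`eme 4 and Proposition 6]{Serre}.

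\medskip\noindent{\it The Brun--Titchmarsh inequality} \cite[Theorem 2]{MV}. For
$1\le k<x$, at most $2x/(\varphi(k)\log(x/k))$ primes up to $x$ are
$\equiv1\ ({\rm mod~}k)$.

\medskip\noindent{\it Chebyshev's bound}. For $z\ge2$ there are $O(z/\log z)$ prime
powers up to $z$.

\subsection{Preliminaries on field degrees}
Since $g\ne\pm1$, we can fix a prime $\ell$ that occurs in $g$ with exponent $\pm\nu$,
where $\nu\ge1$. Define a multiplicative function $\psi$ by $\psi(v)=v\varphi(w)$, where
$w$ is the largest divisor of $v$ prime to $\ell$.

\begin{Lem}\label{degree}
For all $v\ge1$ we have $[K_{v,v}:\Q]\ge\psi(v)/\nu$.
\end{Lem}
{\it Proof}. Take a prime of $K_{v,v}$ above $\ell$, with ramification index $E$. The
valuation of $g^{1/v}$ at this prime is $\pm\nu E/v$, a nonzero integer, so $E\ge v/\nu$.
As $\ell$ is unramified in the subfield $\Q(\zeta_w)$, we have
$[K_{v,v}:\Q(\zeta_w)]\ge E$. Multiply by $[\Q(\zeta_w):\Q]=\varphi(w)$. \qed

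\begin{Lem}\label{tail}
For all integers $m\ge1$ we have
$$\sum_{\substack{n,t\ge1\\ nt\,\nmid\, m!}}\frac{|\mu(n)|}{[K_{nt,nt}:\Q]}
=O\left(\frac1m\right).$$
\end{Lem}
{\it Proof}. Put $F(v)=2^{\omega(v)}/\psi(v)$. There are $2^{\omega(v)}$ ways to write
$v=nt$ with $n$ squarefree, so by Lemma \ref{degree} the sum is at most
$\nu\sum_{v\nmid m!}F(v)$. We have $F(q)=2/q$ if $q$ is a power of $\ell$, and
$F(q)\le4/q^2$ otherwise. Hence $\sum_{q>m}F(q)\le 8/m$. As $F$ is multiplicative, the
case $m=1$ gives $\sum_{u\ge1}F(u)\le\prod_q(1+F(q))\le e^8$. If $v\nmid m!$, then $v=qu$
with $q>m$ and $(q,u)=1$. Therefore
$$\sum_{v\nmid m!}F(v)\le\sum_{q>m}F(q)\sum_{u\ge1}F(u)\le\frac{8e^8}{m}.\eqno\Box$$

\subsection{Preliminaries on algebraic number theory}
Let $A_{n,t}(x)$ be the number of $p\le x$ such that
\begin{equation}\label{conditions}
nt\mid r_g(p),\qquad p\equiv a_1\ ({\rm mod~}d_1),\qquad
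p\equiv1+ta_2\ ({\rm mod~}d_2t).
\end{equation}

\begin{Lem}\label{count} {\rm (GRH)}. For all $n,t\ge1$ and $x\ge2$ we have
$$A_{n,t}(x)=\frac{c(n,t)}{[L_{n,t}:\Q]}\Li(x)+O\big(\sqrt x\log(d_1d_2ntx)\big).$$
\end{Lem}
{\it Proof}. Put $v=nt$ and $D=d_1d_2v$. The Galois field $L_{n,t}$ is contained in the
splitting field $K_{D,D}$ of $X^D-g$. So its degree is at most $D^2$, and it is
unramified outside the primes dividing $g_1g_2D$. These $O(\log 2D)$ primes may be
ignored. Let $p$ be any other prime and $\sigma$ a Frobenius element of $p$ in $L_{n,t}$.

Since $\mathbb F_p^*$ is cyclic, $v\mid r_g(p)$ if and only if $v\mid p-1$ and $g$ is a
$v$th power modulo $p$. This says that the separable polynomial $X^v-g$ has all its roots
in $\mathbb F_p$, that is, that $\sigma$ is trivial on $K_{v,v}$. Moreover, $\sigma$
raises $\zeta_{d_1}$ and $\zeta_{d_2t}$ to the $p$th power. Thus (\ref{conditions}) is
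equivalent to
$$\sigma|_{K_{v,v}}={\rm id},\qquad \sigma(\zeta_{d_1})=\zeta_{d_1}^{a_1},\qquad
\sigma(\zeta_{d_2t})=\zeta_{d_2t}^{1+ta_2}.$$
At most one automorphism of $L_{n,t}$ satisfies these conditions. They are invariant
under conjugation, so such an automorphism is central. Automorphisms of two Galois fields
have a common extension to the compositum precisely when they agree on the intersection,
so it exists precisely when $c(n,t)=1$. If $c(n,t)=1$, apply (\ref{cheb}). If $c(n,t)=0$,
only ignored primes can be counted. \qed

\subsection{Remaining preliminaries}
\begin{Lem}\label{exceptional} {\rm (GRH)}. For all integers $m\ge1$ and all large $x$
we have
$$\#\{p\le x:\ r_g(p)\nmid m!\}
=O\left(\frac{x}{m\log x}+\frac{x\log\log x}{\log^2x}\right).$$
\end{Lem}
{\it Proof}. For each $p$ counted, some prime power $q\nmid m!$ divides $r_g(p)$. Put
$y=\sqrt x/\log^3x$ and $z=\sqrt x\log x$. We distinguish three ranges.

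\smallskip\noindent i) $q\le y$. By Lemma \ref{count} with $d_1=d_2=n=1$ and $t=q$, the
number of $p\le x$ with $q\mid r_g(p)$ is $\Li(x)/[K_{q,q}:\Q]+O(\sqrt x\log x)$. Sum
over the $q\le y$ with $q\nmid m!$. By Lemma \ref{tail}, restricted to the terms with
$n=1$, the total is
$$O\left(\frac{\Li(x)}m+y\sqrt x\log x\right)
=O\left(\frac{x}{m\log x}+\frac{x}{\log^2x}\right).$$

\noindent ii) $y<q\le z$. Here we use only that $p\equiv1\ ({\rm mod~}q)$. As
$\varphi(q)\ge q/2$, the Brun--Titchmarsh inequality allows $O(x/(q\log x))$ primes for
each $q$. The range is covered by $O(\log\log x)$ intervals $(u,2u]$ with $u\ge y$, and
on each of them $\sum1/q=O(1/\log x)$ by Chebyshev's bound. The total is
$O(x\log\log x/\log^2x)$.

\smallskip\noindent iii) $q>z$. Now $k=\ord_g(p)$ is less than $x/z$, and $p$ divides
$g_1^k-g_2^k$. This integer is nonzero and at most $(|g_1|+|g_2|)^k$ in absolute value,
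so it has $O(k)$ prime factors. Summing over $k<x/z$ gives $O(x^2/z^2)=O(x/\log^2x)$.
\qed

\section{The proofs of Theorems \ref{main1} and \ref{main2}}
{\it Proof of Theorem} \ref{main1}. Since $L_{n,t}\supseteq K_{nt,nt}$, Lemma \ref{tail}
with $m=1$ shows that (\ref{density}) converges absolutely and that its sum $\delta$ is
$O(1)$. We may therefore assume that $x$ is large. Put
$$m=\left\lfloor\frac{\log x}{5\log\log x}\right\rfloor,\qquad M=m!,$$
so that $M\le(\log x)^m\le x^{1/5}$.

Let $f_p(t)=1$ if $p$ satisfies the two congruences in (\ref{conditions}), and let
$f_p(t)=0$ otherwise. For $t=r_g(p)$ the second congruence says that
$\ord_g(p)\equiv a_2\ ({\rm mod~}d_2)$. Hence
$$N_g(a_1,d_1;a_2,d_2)(x)=\sum_{p\le x}f_p(r_g(p)).$$
Replace $r_g(p)$ by $(r_g(p),M)$ in this sum. A term can change only if
$r_g(p)\nmid M$, and then by at most 1. By Lemma \ref{exceptional} the sum therefore
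changes by $O(x\log\log x/\log^2x)$.

For every $s\ge1$ we have
$$\sum_{nt\mid s}\mu(n)f_p(t)=\sum_{t\mid s}f_p(t)\sum_{n\mid s/t}\mu(n)=f_p(s).$$
Taking $s=(r_g(p),M)$ and summing over $p\le x$, we obtain the exact identity
\begin{equation}\label{key}
\sum_{p\le x}f_p\big((r_g(p),M)\big)=\sum_{nt\mid M}\mu(n)A_{n,t}(x).
\end{equation}
The right-hand side has at most $M^2\le x^{2/5}$ terms, and $d_1d_2nt\le x^3$ in each of
them. By Lemma \ref{count} and then Lemma \ref{tail}, it equals
$$\Li(x)\sum_{nt\mid M}\frac{\mu(n)c(n,t)}{[L_{n,t}:\Q]}+O(x^{9/10}\log x)
=\Li(x)\Big(\delta+O\Big(\frac1m\Big)\Big)+O(x^{9/10}\log x).$$
By the choice of $m$ this is $\delta x/\log x+O(x\log\log x/\log^2x)$. \qed

\medskip\noindent{\it Proof of Theorem} \ref{main2}. Apply Theorem \ref{main1} with
$(a_1,d_1;a_2,d_2)=(0,1;a,d)$. Then $L_{n,t}=K_{[d,n]t,nt}$, and $t$ is admissible if and
only if $(1+ta,d)=1$. If $c(n,t)=1$, then $\tau_t$ fixes
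$\zeta_{(n,d)t}\in\Q(\zeta_{dt})\cap K_{nt,nt}$, which forces $(n,d)\mid a$. So the terms
of (\ref{density}) omitted in the statement are all zero. \qed

\medskip\noindent{\tt Remark 1}. It matters that the sum in (\ref{key}) is cut off by the
condition $nt\mid M$ and not by the size of $nt$. With this cut-off every prime, whatever
its index, still has weight 0 or 1. This is why the exceptional primes need only be
counted, without divisor weights.

\medskip\noindent{\tt Remark 2}. Let $S$ be any set of positive integers, and take for
$f_p$ the characteristic function of $S$. Using Lemma \ref{count} with $d_1=d_2=1$, the
same proof gives, under GRH and uniformly in $S$,
$$\#\{p\le x:\ r_g(p)\in S\}=\frac{x}{\log x}\sum_{t\in S}\sum_{n=1}^\infty
\frac{\mu(n)}{[K_{nt,nt}:\Q]}+O_g\left(\frac{x\log\log x}{\log^2x}\right).$$
For $S=\{1\}$ this is Hooley's asymptotic formula for primitive roots, with his error
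term.

\end{document}
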